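\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathrm{II}_1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Unitary orbits modulo small rank]{Unitary orbits modulo small rank in finite von Neumann algebras}
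\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl--von Neumann--Berg theorem for $\II$ factors, in which the compact operators are replaced by operators whose support has small trace. Two normal operators with the same spectral distribution can be conjugated so that they agree \emph{exactly} on a projection of trace $1-\e$ and are within $\e$ in norm. In the same sense, every normal operator agrees with a normal operator of finite spectrum.

The first statement is a case of a noncommutative theorem, valid for $*$-algebras which satisfy an algebraic F\o lner condition. This covers algebraic crossed products by amenable groups, noetherian algebras of subexponential growth, and all representations of polycyclic groups. One consequence is that a countable group is amenable if and only if its regular representation in a $\II$ factor is unique modulo small rank. Another is a sharpening of Connes' theorem for amenable group factors: the group unitaries are perturbations of permutation matrices by operators of arbitrarily small rank.
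\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Much of the force of the Weyl--von Neumann--Berg theorem comes from the form of its error term. The spectral theorem already shows that a normal operator on $\ell^2$ is near a diagonal one in norm. Weyl, von Neumann and Berg \cite{Be} showed that the difference may be taken compact, and Voiculescu \cite{V} showed that compact differences suffice between any two approximately equivalent representations. Inside a $\II$ factor there is no proper ideal to receive the error, and the usual relative versions of these theorems reduce to statements about the norm. There is, however, a natural way for an operator to be negligible which has nothing to do with its norm: it may vanish on nearly the whole space. The goal of this paper is to prove the theorems with errors of this kind.

We first fix some notation. Unless stated otherwise, $\M$ is a $\II$ factor, not necessarily with separable predual, and $\tau$ is its tracial state. The unitary orbit of $h\in\M$ is $\U(h)$. The \textit{rank} of $x\in\M$ is the trace of its support,
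$$\rk(x)=\tau(s(x^*x)),$$
and $\rk(x-y)$ is von Neumann's \textit{rank metric}. We call $x$ \textit{$\e$-small} if
$$\|x\|<\e\quad\text{and}\quad\rk(x)<\e.$$
The \textit{distribution} of a normal operator $h$ is the measure $E\mapsto\tau(\chi_E(h))$.

When are two normal operators in $\M$ unitarily equivalent? For closed orbits there is a complete answer.

\begin{theorem}\label{T:known} $($\cite{HN,DH,S}$)$
Let $h\in\M$ be normal. The norm closure and the strong closure of $\U(h)$ are both equal to the set of normal operators having the same distribution as $h$.
\end{theorem}

The orbit itself is much smaller. Sherman \cite[Section 8]{S} proved that it is closed only when $h$ is diagonal, and explained why multiplicity theory cannot describe it: operators with the same distribution may generate subalgebras which sit in $\M$ in entirely different ways. Our first theorem says that all such differences can be confined to a projection of arbitrarily small trace.

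\begin{theorem}\label{T:normal}
Let $h$ be a normal operator in a $\II$ factor $\M$.
\begin{enumerate}
\item For $k\in\M$, the following three conditions are equivalent:
\begin{itemize}
\item $k$ is normal and has the same distribution as $h$;
\item $k$ belongs to the closure of $\U(h)$ in the rank metric;
\item for every $\e>0$ there is a unitary $u\in\M$ such that $k-uhu^*$ is $\e$-small.
\end{itemize}
\item For every $\e>0$ there is a normal $k\in\M$ with finite spectrum such that $h-k$ is $\e$-small.
\end{enumerate}
\end{theorem}

\noindent The proof of Theorem \ref{T:known} replaces $h$ by a step function of $h$. If $h$ has no eigenvalues, this produces an error of rank $1$, the largest possible. In fact a perturbation as in (2) cannot then commute with $h$, so the functional calculus is of little help.

Part (1) does not really depend on commutativity. Let $A$ be a unital $*$-algebra, and let $\pi,\rho\colon A\to\M$ be unital $*$-homomorphisms. We write $\pi\approx\rho$, and say that they are \textit{equivalent modulo small rank}, if for every finite $S\subset A$ and $\e>0$ there is a unitary $u\in\M$ such that
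$$\rho(a)-u\pi(a)u^*\ \text{ is $\e$-small},\qquad a\in S.$$
By shrinking $\e$ one obtains a single projection $q$, with trace as near $1$ as desired, such that $\rho(a)q=u\pi(a)u^*q$ for all $a\in S$.

The main result of the paper is

\begin{theorem}\label{T:main}
Let $A$ be a countably generated unital $*$-algebra, and let $\pi,\rho\colon A\to\M$ be unital $*$-homomorphisms into a $\II$ factor. Assume one of the following:
\begin{enumerate}
\item $\pi(A)$ has a trace-preserving $*$-embedding in an algebraic crossed product $L^\infty(X,\mu)\rtimes_{\mathrm{alg}}G$, where $G$ is a countable amenable group preserving the probability measure $\mu$;
\item $A$ is finitely generated, noetherian, and of subexponential growth;
\item $A$ is the group algebra of a virtually polycyclic group.
\end{enumerate}
Then $\pi\approx\rho$ if and only if $\tau\circ\pi=\tau\circ\rho$.
\end{theorem}

\noindent In (1) the algebraic crossed product consists of the finite sums $\sum u_ga_g$, with its canonical trace, and the action need not be free or ergodic. In (2) and (3) there is no condition on the trace $\tau\circ\pi$.

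The role of amenability is exact. By a \textit{regular representation} of a group $G$ in $\M$ we mean a unitary representation $\pi$ in $\M$ with $\tau(\pi(g))=0$ for $g\neq1$; we also regard it as a map on $\C[G]$.

\begin{theorem}\label{T:groups}
The following conditions are equivalent for a countable group $G$:
\begin{enumerate}
\item $G$ is amenable;
\item any two regular representations of $G$ in a $\II$ factor are equivalent modulo small rank;
\item for every regular representation $\pi$ in a $\II$ factor $\M$, finite $S\subset G$ and $\e>0$, there are a unital copy of some $M_n(\C)$ in $\M$ and permutation matrices $v_s$ in it with $\rk(\pi(s)-v_s)<\e$ for $s\in S$.
\end{enumerate}
\end{theorem}

\noindent For an amenable ICC group one may take $\M=L(G)$ in (3). Connes' theorem \cite{C} provides matrix approximants to the group unitaries in the trace norm. Here they coincide with the group unitaries off a small projection.

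Two further applications concern normal operators:
\begin{itemize}
\item (Corollary \ref{T:center}) Theorem \ref{T:normal}(1) has a version in every finite von Neumann algebra, with rank measured by the center-valued trace.
\item (Theorem \ref{T:dist}) The rank distance between the unitary orbits of two self-adjoint operators is given by an explicit formula in their distributions.
\end{itemize}

\smallskip

Let us place these results among earlier ones. Weyl--von Neumann theorems in semifinite algebras go back to Zsid\'o \cite{Z} and Kaftal \cite{Ka}, and versions with errors in normed ideals are in \cite{LSS,BSZZ}. In a $\II$ factor the norms of these ideals are dominated by the operator norm, and they give no control of rank. That the trace determines a representation of a nuclear $C^*$-algebra up to \textit{strong} approximate equivalence is a consequence of Connes' theorem; see \cite{CGNN}. \textit{Norm} approximate equivalence was obtained for approximately homogeneous algebras by Ding and Hadwin \cite{DH}, and recently for embeddings of nuclear algebras satisfying the UCT by Hua and White \cite{HW}. The new content of our theorems is the estimate on rank.

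The closest precedent lies in ergodic theory. By Halmos' conjugacy lemma, and its extension by Ornstein and Weiss \cite{OW}, two free measure-preserving actions of an amenable group can be conjugated so that finitely many given group elements agree off a set of small measure. There the two representations normalize one abelian algebra, which supplies the Rokhlin towers. The representations in Theorem \ref{T:groups} may be freely independent, and the factor need not have a Cartan subalgebra. The rank metric has also been studied for matrices \cite{GR,EG}, and Elek \cite{E} embedded amenable group algebras in the rank completion of an ultramatricial algebra. That construction builds a new algebra, whereas we must work with unitaries inside a given one.

We do not attempt to construct exact orthogonal towers for $\pi$ and $\rho$. The method is to show that a unitary which almost commutes with $\pi$ in the trace norm is close to one whose commutators with $\pi$ have small rank. By the Cayley transform this is a \textit{linear} problem, and for a linear problem it is enough to cover the identity by overlapping, non-orthogonal tiles. An infinite product of the corrected unitaries then turns an approximate equality into an equality off a small projection. Theorem \ref{T:normal}(2) needs a second idea, a dimension count from semialgebraic geometry.

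\smallskip

Here is the plan of the paper. Section \ref{S:back} collects the tools. In Section \ref{S:closure} we introduce the F\o lner condition and show that it upgrades strong approximate equivalence to equivalence modulo small rank. Section \ref{S:proof} verifies the condition and proves Theorem \ref{T:main}. Section \ref{S:cor} contains the corollaries, among them Theorems \ref{T:normal}(1) and \ref{T:groups}, and Section \ref{S:diag} proves Theorem \ref{T:normal}(2). The last section computes a distance and records two problems which we have not solved.

\section{Background}\label{S:back}

We write $s(\cdot)$ for the support of a self-adjoint operator, $p^\perp=1-p$, $[x,y]=xy-yx$, and $\|x\|_2=\tau(x^*x)^{1/2}$. On bounded sets $\|\cdot\|_2$ gives the strong topology, and the unitary group is complete for it. The trace-preserving conditional expectation onto a von Neumann subalgebra $\W$ is $E_\W$. On $M_r(\M)$ we use the unnormalized trace $\Tr(x)=\sum\tau(x_{ii})$.

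Rank has its familiar properties:
$$\rk(x^*)=\rk(x),\qquad\rk(xy)\le\min\{\rk(x),\rk(y)\},\qquad\rk\Big(\sum x_n\Big)\le\sum\rk(x_n),$$
the last for finite or norm-convergent sums. If $y$ is invertible, then $[x,y^{-1}]=-y^{-1}[x,y]y^{-1}$ has the same rank as $[x,y]$. Also
\begin{equation}\label{E:two}
\|x\|_2\le\|x\|\rk(x)^{1/2}.
\end{equation}

We will use three known results. The first is Popa's local quantization principle.

\begin{theorem}\label{T:lq} $($\cite{P86}, \cite[Appendix A.1]{P94}$)$
Let $Y$ be a finite subset of a $\II$ factor $(\NN,\tau)$, and let $\delta>0$. There is a nonzero projection $p\in\NN$ with
$$\|pyp-\tau(y)p\|_2<\delta\|p\|_2,\qquad y\in Y.$$
\end{theorem}

The second is a form of the central surjectivity of Kirchberg and R\o rdam \cite{KR}.

\begin{lemma}\label{T:kr}
Let $Y\subset\M$ be finite, and let $(K_n)$ be a bounded sequence of self-adjoint elements with $\|[K_n,y]\|_2\to0$ for $y\in Y$. For each $\eta>0$ there are self-adjoint $K_n'$ with $\|K_n'-K_n\|_2\to0$ and $\|[K_n',y]\|<\eta$ for all $n$ and all $y\in Y$.
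\end{lemma}

\begin{proof}
The bounded sequences which tend to $0$ in $\|\cdot\|_2$ form a closed ideal $J$ of $\ell^\infty(\mathbb N,\M)$. With $K=(K_n)$, we have $[K,y]\in J$. By \cite{A}, $J$ has a quasicentral approximate unit. So there is a positive contraction $e\in J$ for which $\|[e,y]\|$ and $\|(1-e)[K,y]\|$ are as small as we please, for $y\in Y$. Take $K'=(1-e)K(1-e)$.
\end{proof}

For the third, say that $\rho$ is a \textit{strong limit of conjugates} of $\pi$ if there are unitaries $w_n\in\M$ with $\|w_n\pi(a)w_n^*-\rho(a)\|_2\to0$ for every $a\in A$.

\begin{lemma}\label{T:connes}
Let $A$ be countably generated, and let $\pi,\rho\colon A\to\M$ be unital $*$-homomorphisms with $\tau\circ\pi=\tau\circ\rho$. If $\pi(A)''$ is injective, then $\rho$ is a strong limit of conjugates of $\pi$.
\end{lemma}

\begin{proof}
The map $\pi(a)\mapsto\rho(a)$ extends to a trace-preserving isomorphism $\theta\colon\pi(A)''\to\rho(A)''$. By \cite{C}, each finite subset of $\pi(A)''$ lies arbitrarily near a finite-dimensional subalgebra in $\|\cdot\|_2$. On such a subalgebra $\theta$ is implemented by a unitary of the factor $\M$.
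\end{proof}

\section{From the strong closure to the rank closure}\label{S:closure}

Let $\A$ be a unital $*$-subalgebra of a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\W=\A''$. We view the space $\W^r$ of row vectors as a left $\W$-module, with inner product $\langle v,w\rangle=\tau(vw^*)$.

\begin{definition}\label{D:F}
A \textbf{tile} is a finite-dimensional complex subspace $V$ of some $\W^r$. Its \textbf{boundary} with respect to a finite set $S\subset\A$ is the integer
$$\partial_SV=\dim\Big(V+\sum_{x\in S}xV\Big)-\dim V.$$
We say that $\A$ satisfies \textbf{condition (F)} if for every finite $S\subset\A$, every $\e>0$ and every nonzero projection $f\in\W$, there is a tile $V$ with
$$\partial_SV<\e\dim(fV).$$
\end{definition}

For $f=1$ this is the usual F\o lner condition for modules (cf. \cite{Ba}). The projection $f$ ensures that good tiles are available in every part of the algebra. This section is devoted to

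\begin{theorem}\label{T:engine}
Let $A$ be countably generated, let $\pi,\rho\colon A\to\M$ be unital $*$-homomorphisms, and suppose that $\pi(A)$ satisfies \textup{(F)}. If $\rho$ is a strong limit of conjugates of $\pi$, then $\pi\approx\rho$.
\end{theorem}

For the rest of the section, $\A=\pi(A)$ satisfies (F). Given a tile $V\subset\W^r$ and a projection $p\in M_r(\M)$, set
$$e(V,p)=\bigvee_{v\in V}s(vpv^*)\in\M.$$
One may think of this as a tower with base $p$ and shape $V$. The first lemma places a tower so that it gains ground on any given projection.

\begin{lemma}\label{T:gain}
Let $e\in\M$ be a projection, and put $f=s(E_\W(e^\perp))$. For any tile $V\subset\W^r$ there is a nonzero projection $p\in M_r(\M)$ with
$$\tau(e\vee e(V,p))-\tau(e)\ge\tfrac12\dim(fV)\Tr(p).$$
\end{lemma}

\begin{proof}
Let $m=\dim(fV)$, which we may assume is positive. For $v\in\W^r$ we have $\tau(e^\perp vv^*)=\tau(E_\W(e^\perp)vv^*)$, so $e^\perp v=0$ if and only if $fv=0$. Hence $\dim(e^\perp V)=m$. Choose $v_1,\dots,v_m\in V$ so that the rows $y_a=e^\perp v_a$ satisfy $r^{-1}\Tr(y_a^*y_b)=\delta_{ab}$.

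Apply Theorem \ref{T:lq} in $M_r(\M)$ to the elements $y_a^*y_b$, with $\delta=1/(2m)$, to obtain $p$. Let $y$ be the row $(y_1p,\dots,y_mp)$, of length $mr$. Then $y^*y$ is supported under $1_m\otimes p$, and
$$\Tr\big((y^*y-1_m\otimes p)^2\big)<m^2\delta^2\Tr(p)=\tfrac14\Tr(p).$$
The left side dominates $\Tr(1_m\otimes p-s(y^*y))$. Therefore
$$\tau(s(yy^*))=\Tr(s(y^*y))\ge(m-\tfrac14)\Tr(p).$$
Finally, $yy^*=e^\perp(\sum v_apv_a^*)e^\perp$ is supported under $(e\vee e(V,p))-e$.
\end{proof}

The next proposition produces a linear map which behaves like an expectation onto the relative commutant of $\A$, up to small rank. Notice that the rank estimate holds for \textit{every} $K\in\M$, and that nothing is asserted about the norms of the $m_j$. The maximality argument is in the spirit of \cite{P86}.

\begin{proposition}\label{T:diagonal}
Let $S\subset\A$ be a finite set of self-adjoint elements, and let $\e>0$. There are finitely many $w_j\in\W$ and $m_j\in\M$ such that the map $D(K)=\sum w_jKm_j$ satisfies
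$$D(1)=1,\qquad\rk([x,D(K)])<\e\quad(x\in S,\ K\in\M).$$
\end{proposition}

\begin{proof}
Put $\eta=\e/9$. Call a set of pairs $(V_i,p_i)$ admissible if
$$\sum_i\partial_SV_i\cdot\Tr(p_i)\le\eta\,\tau\Big(\bigvee_ie(V_i,p_i)\Big).$$
The union of a chain of admissible sets is admissible, so there is a maximal one. Let $e$ be its join. If $e\ne1$, then $f=s(E_\W(e^\perp))\neq0$, and (F) gives a tile with $\partial_SV<\frac\eta2\dim(fV)$. With $p$ from Lemma \ref{T:gain}, the pair $(V,p)$ strictly increases the join, and adjoining it preserves admissibility. Thus $e=1$. We retain finitely many pairs, with
\begin{equation}\label{E:cover}
\sum_i\partial_SV_i\cdot\Tr(p_i)\le\eta,\qquad\tau\Big(\bigvee_ie(V_i,p_i)\Big)>1-\eta.
\end{equation}

Consider one pair $(V,p)$. Let $\{v_a\}$ be an orthonormal basis of $V$, and define
$$\Phi_{V,p}(K)=\sum_av_a(1_r\otimes K)pv_a^*,\qquad K\in\M.$$
We claim that
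\begin{equation}\label{E:comm}
\rk([x,\Phi_{V,p}(K)])\le2\,\partial_SV\cdot\Tr(p),\qquad x\in S.
\end{equation}
Fix $K$, and let $\theta_{v,w}$ be the rank one operator $\langle\cdot,w\rangle v$ on $\W^r$. The formula
$$\Theta(\theta_{v,w})=v(1_r\otimes K)pw^*$$
is sesquilinear in $(v,w)$, so it defines a linear map from the span of the $\theta_{v,w}$ to $\M$. Since $x\theta_{v,w}=\theta_{xv,w}$ and $\theta_{v,w}x=\theta_{v,x^*w}$, this is a $\W$-bimodule map. It takes an operator of rank $n$ to an element of rank at most $n\Tr(p)$. It also takes the orthogonal projection $P$ onto $V$ to $\Phi_{V,p}(K)$. Now
$$[x,P]=(1-P)xP-\big((1-P)xP\big)^*$$
has rank at most $2\partial_SV$, and \eqref{E:comm} follows.

Let $\Phi=\sum_i\Phi_{V_i,p_i}$. The operator $\Phi(1)$ is positive, and its support is the join in \eqref{E:cover}. So for some $t>0$ the projection $q=\chi_{[0,t]}(\Phi(1))$ has trace less than $\eta$. Put
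$$\Psi(K)=\Phi(K)+Kq.$$
Then $\Psi(1)$ is invertible, and $\rk([x,\Psi(K)])\le4\eta$ for all $K$, by \eqref{E:cover} and \eqref{E:comm}. The map $D(K)=\Psi(K)\Psi(1)^{-1}$ has the required form, and $\rk([x,D(K)])\le8\eta$.
\end{proof}

\begin{proposition}\label{T:correct}
Let $S\subset\A$ be a finite set of self-adjoint elements, and let $\e>0$. There are a finite set $Y\subset\A$ and $\delta>0$ with the following property. If $u\in\M$ is unitary and $\|[u,y]\|_2<\delta$ for $y\in Y$, then there is a unitary $v\in\M$ such that $\|u-v\|_2<\e$ and $[v,x]$ is $\e$-small for all $x\in S$.
\end{proposition}

\begin{proof}
Suppose not. Since $\A$ has countable dimension, there are unitaries $u_n$, none of which admits such a $v$, with $\|[u_n,y]\|_2\to0$ for all $y\in\A$. By density the same limit holds for all $y\in\W$.

Let $c(t)=(1+it)(1-it)^{-1}$ be the Cayley transform. For self-adjoint $K,L$ we have
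\begin{equation}\label{E:cayley}
\begin{aligned}
c(K)-c(L)&=2i(1-iK)^{-1}(K-L)(1-iL)^{-1},\\
[c(K),x]&=2i(1-iK)^{-1}[K,x](1-iK)^{-1},
\end{aligned}
\end{equation}
and the resolvents here are contractions. Choose $N$ with $2N^{-1/2}<\e/2$, and let $I$ be the open arc of length $2\pi/N$ centered at $-1$. After multiplying $u_n$ by a scalar, we may assume that $\tau(\chi_I(u_n))\le1/N$. Choose a continuous real function $g$ on the circle with $c(g(z))=z$ off $I$, and put $K_n=g(u_n)$. This is a bounded self-adjoint sequence with
$$\|c(K_n)-u_n\|_2\le2N^{-1/2},\qquad\|[K_n,y]\|_2\to0\quad(y\in\W).$$

Take $D$, $w_j$, $m_j$ from Proposition \ref{T:diagonal}, for $S$ and $\e/2$, and put $C=\sum\|m_j\|$. Apply Lemma \ref{T:kr} to the set $S\cup\{w_j\}$, with $\eta$ to be chosen, to obtain $K_n'$. Let $K_n''$ be the real part of $D(K_n')$. Because $D(1)=1$,
$$\|K_n''-K_n'\|\le\|D(K_n')-K_n'\|=\Big\|\sum_j[w_j,K_n']m_j\Big\|\le C\eta.$$
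For $x\in S$ we therefore have
$$\|[K_n'',x]\|\le(1+2C\|x\|)\eta,\qquad\rk([K_n'',x])\le2\rk([D(K_n'),x])<\e.$$
Set $v_n=c(K_n'')$. By \eqref{E:cayley}, $\rk([v_n,x])<\e$ and
$$\|[v_n,x]\|\le2(1+2C\|x\|)\eta,\qquad\limsup_n\|v_n-u_n\|_2\le2N^{-1/2}+2C\eta.$$
For small $\eta$ and large $n$, this contradicts the choice of $u_n$.
\end{proof}

What remains is an intertwining argument of the kind familiar from classification theory. Each step of an approximate equivalence is split into two unitaries. One is near $1$, and the other moves $\pi(S)$ by an operator of small norm and rank.

\begin{proof}[Proof of Theorem \ref{T:engine}]
Fix $\e>0$ and a finite set $S\subset A$. By taking real and imaginary parts, we may assume that $S$ consists of self-adjoint elements. Let $Y_n$ and $\delta_n$ be given by Proposition \ref{T:correct} for $\pi(S)$ and $2^{-n}\e$, $n\ge1$.

Choose unitaries $w_n$ with $\|w_n\pi(a)w_n^*-\rho(a)\|_2\to0$ for all $a\in A$. For $y\in\A$ the sequence $(w_nyw_n^*)$ is Cauchy in $\|\cdot\|_2$. Passing to a subsequence, we can arrange that $u_n=w_n^*w_{n+1}$ satisfies
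$$\|[u_n,y]\|_2=\|w_{n+1}yw_{n+1}^*-w_nyw_n^*\|_2<\delta_n,\qquad y\in Y_n.$$
So there are unitaries $v_n$ such that $\|u_n-v_n\|_2<2^{-n}\e$ and $[v_n,\pi(a)]$ is $2^{-n}\e$-small for $a\in S$. Define $z_1=1$ and $z_{n+1}=z_nv_n$. Then
$$\|w_{n+1}z_{n+1}^*-w_nz_n^*\|_2=\|u_nv_n^*-1\|_2<2^{-n}\e,$$
so $w_nz_n^*$ converges in $\|\cdot\|_2$ to a unitary $u$. Consequently
$$z_n\pi(a)z_n^*=(w_nz_n^*)^*\,w_n\pi(a)w_n^*\,(w_nz_n^*)\longrightarrow u^*\rho(a)u$$
in $\|\cdot\|_2$. Telescoping,
$$u^*\rho(a)u-\pi(a)=\sum_{n=1}^\infty z_n[v_n,\pi(a)]v_n^*z_n^*.$$
For $a\in S$ the $n$th term is $2^{-n}\e$-small. Thus the series converges in norm, and its sum is $\e$-small.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We now find algebras which satisfy (F). Row vectors were allowed in Definition \ref{D:F} for the sake of the first lemma.

\begin{lemma}\label{T:sub}
If $\A$ satisfies \textup{(F)}, so does any unital $*$-subalgebra $\A_0\subseteq\A$.
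\end{lemma}

\begin{proof}
Put $\W_0=\A_0''$, and let $V\subset\W^r$ be a tile with basis $v_1,\dots,v_n$. The matrix $[E_{\W_0}(v_av_b^*)]\in M_n(\W_0)$ is positive. Let $w_1,\dots,w_n\in\W_0^n$ be the rows of its square root, and let $V_0$ be their span. For $y_a\in\W_0$ the vectors $\sum y_av_a$ and $\sum y_aw_a$ have the same length. Hence $v_a\mapsto w_a$ extends to an isomorphism of the left $\W_0$-modules which they generate. So $\partial_SV_0=\partial_SV$ for $S\subset\A_0$, and $\dim(fV_0)=\dim(fV)$ for $f\in\W_0$.
\end{proof}

\begin{proposition}\label{T:crossed}
If a countable amenable group $G$ acts on a probability space $(X,\mu)$ preserving $\mu$, then $L^\infty(X,\mu)\rtimes_{\mathrm{alg}}G$ satisfies \textup{(F)}.
\end{proposition}

\begin{proof}
Write $Z=L^\infty(X,\mu)$. It suffices to treat $S=\{u_sa\mid s\in S_0,\ a\in S_1\}$, where $1\in S_0\subset G$ and $1\in S_1\subset Z$ are finite. Let $f$ be a nonzero projection in the von Neumann crossed product, and let $\eta>0$. Choose a finite set $F\subset G$ with $|S_0F|<(1+\eta)|F|$.

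The function $\varphi=\sum_{g\in F}u_g^*E_Z(f)u_g$ has integral $\tau(f)|F|$. So there is a nonzero projection $p\in Z$ with $\varphi p\ge\tau(f)|F|p$. Let $C_n\subset Zp$ consist of $p$ times the polynomials of degree at most $n$ in the commuting elements $u_g^*au_g$ ($g\in F$, $a\in S_1$). Since $\dim C_n$ grows at most polynomially, we can fix $n$ with $\dim C_{n+1}\le(1+\eta)\dim C_n$.

Consider the tile $V=\bigoplus_{g\in F}u_gC_n$. We have $u_sa\,u_gC_n\subseteq u_{sg}C_{n+1}$, so
$$\partial_SV\le\big((1+\eta)^2-1\big)\dim V.$$
The compression of $f$ to $V$ is a contraction of rank at most $\dim(fV)$. Computing its trace with an orthonormal basis $\{c_j\}$ of $C_n$, we get
$$\dim(fV)\ge\sum_{g,j}\tau(c_j^*u_g^*fu_gc_j)=\sum_j\tau(|c_j|^2\varphi)\ge\tau(f)\dim V.$$
As $\eta$ is arbitrary, (F) holds.
\end{proof}

For the other two cases we have no information about the trace. We compensate by finding a module in which all nonzero elements have the same rank. Call a left $\A$-module \textit{amenable} if for every finite $S\subset\A$ and $\eta>0$ it contains a finite-dimensional subspace $V$ with $\partial_SV<\eta\dim V$.

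\begin{proposition}\label{T:noeth}
Let $\A\subset\M$ be a unital $*$-subalgebra which is left noetherian, and whose nonzero cyclic left modules are amenable. Then $\A$ satisfies \textup{(F)}.
\end{proposition}

\begin{proof}
Let $f\in\W$ be a nonzero projection, with central support $z$ in $\W$. Among the nonzero projections $p\in\W$ with $p\le z$, choose one for which the left ideal $\{a\in\A\mid ap=0\}$ is maximal. Suppose that $a\in\A$ and $ap\ne0$. The projection $p-s(pa^*ap)$ is annihilated by $a$ and by everything which annihilates $p$, so it is zero. Thus
\begin{equation}\label{E:critical}
\rk(v)=\tau(p)\quad\text{for every nonzero }v\in\A p.
\end{equation}

The projections $s(b^*fb)$, $b\in\A$, have join $z$. Choose $b_1,\dots,b_m\in\A$ for which the corresponding join $z_0$ has $\tau(z-z_0)<\tau(p)$. If $v\in\A p$ and $fb_jv=0$ for all $j$, then $v=(z-z_0)v$, and so $v=0$ by \eqref{E:critical}. Enlarge $S$ to contain the $b_j$. For every finite-dimensional $V\subset\A p$ we then have
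$$\dim V\le\sum_j\dim(fb_jV)\le m\big(\dim(fV)+\partial_SV\big).$$
Given $0<\eta\le1/(2m)$, take $V\subset\A p$ with $\partial_SV<\eta\dim V$. Then $\dim V\le2m\dim(fV)$, so $\partial_SV<2m\eta\dim(fV)$.
\end{proof}

The proof of the next lemma is a use of the Harder--Narasimhan filtration, or principal partition, of a family of vectors. See \cite{Ba} for amenability of group algebras and their permutation modules.

\begin{lemma}\label{T:module}
If $G$ is amenable, every nonzero cyclic $\C[G]$-module is amenable.
\end{lemma}

\begin{proof}
Let $\xi$ be a generator. For finite $F\subset G$ and a finite-dimensional subspace $V$, put $n_F(V)=|\{g\in F\mid g\xi\in V\}|$. For $t>0$, let $m_F(t)$ be the maximum of $n_F(V)-t\dim V$. A maximizer is spanned by vectors $g\xi$ with $g\in F$, so there are only finitely many.

Suppose that $F\subseteq F'$, and that $V$ and $V'$ are maximizers for $F$ and $F'$ at the same $t$. Then
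\begin{align*}
n_{F'}(V+V')-n_{F'}(V')&\ge n_F(V)-n_F(V\cap V')\\
&\ge t\big(\dim V-\dim(V\cap V')\big)\\
&=t\big(\dim(V+V')-\dim V'\big),
\end{align*}
so $V+V'$ is a maximizer for $F'$. Hence there is a largest maximizer $V_t(F)$, and it increases with $F$. Clearly $sV_t(F)=V_t(sF)$ for $s\in G$.

The function $m_F$ is piecewise linear, tends to $|F|$ as $t\to0$, vanishes for large $t$, and has slope $-\dim V_t(F)$ away from its corners. Thus
$$\int_0^\infty\dim V_t(F)\,dt=|F|.$$
Given a finite set $S\subset G$ containing $1$, choose $F$ with $|SF|<(1+\eta)|F|$. For some $t$ we have $\dim V_t(SF)<(1+\eta)\dim V_t(F)$. Since $V_t(SF)$ contains $sV_t(F)$ for all $s\in S$, we can take $V=V_t(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
It is clear that $\pi\approx\rho$ implies $\tau\circ\pi=\tau\circ\rho$. For the converse, by Lemma \ref{T:connes} and Theorem \ref{T:engine} it is enough to know that $\pi(A)$ satisfies (F) and that $\pi(A)''$ is injective.

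In case (1), (F) follows from Proposition \ref{T:crossed} and Lemma \ref{T:sub}. The von Neumann crossed product is injective and finite, so its von Neumann subalgebras are injective.

In case (2), let $\xi$ be a nonzero vector in a module and $S$ a finite set containing $1$. The spaces $V_n=\operatorname{span}(S^n\xi)$ grow subexponentially, so $\liminf\partial_SV_n/\dim V_n=0$, and Proposition \ref{T:noeth} applies. A $C^*$-algebra with a dense finitely generated $*$-subalgebra of subexponential growth is nuclear \cite{KV}, so $\pi(A)''$ is injective.

In case (3), the group algebra is noetherian by Hall's theorem \cite{Ha}, and the group is amenable. So $\pi(A)''$ is injective, and (F) follows from Proposition \ref{T:noeth} and Lemma \ref{T:module}.
\end{proof}

\section{Some corollaries of Theorem \ref{T:main}}\label{S:cor}

When $G$ is trivial, Theorem \ref{T:main}(1) reads as follows.

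\begin{corollary}\label{T:tuples}
Let $x$ and $y$ be $d$-tuples in $\M$, each consisting of commuting self-adjoint operators, with the same joint distribution. For every $\e>0$ there is a unitary $u$ such that every $y_i-ux_iu^*$ is $\e$-small.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:normal}(1)]
The first condition implies the third by Corollary \ref{T:tuples}, and the third trivially implies the second. By \eqref{E:two}, the second places $k$ in the strong closure of $\U(h)$, and Theorem \ref{T:known} gives the first.
\end{proof}

\begin{example}
In the hyperfinite factor $\RR$, let $h$ generate a Cartan subalgebra and let $k$ generate a singular maximal abelian subalgebra, both uniformly distributed on $[0,1]$. As in \cite[Example 8.1]{S}, no automorphism takes $h$ to $k$. Nevertheless $k$ agrees, on a projection of trace $1-\e$, with a generator of a Cartan subalgebra.

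Theorem \ref{T:main}(1) also applies to many non-normal operators. Examples are the weighted shifts $ua$ in $L^\infty(X)\rtimes\mathbb Z$, and all $*$-polynomials in the two generators of an irrational rotation factor. For each of these, the $*$-distribution determines the unitary orbit modulo small rank in any $\II$ factor.
\end{example}

The next statement refines the finite case of \cite[Theorem 1.3]{S}.

\begin{corollary}\label{T:center}
Let $\M$ be any finite von Neumann algebra, with center-valued trace $T$. Let $h,k\in\M$ be normal, with $\chi_{\mathcal O}(h)$ and $\chi_{\mathcal O}(k)$ equivalent for every open $\mathcal O\subseteq\C$. For every $\e>0$ there is a unitary $u$ such that $c=k-uhu^*$ satisfies
$$\|c\|\le\e,\qquad T(s(c^*c))\le\e1.$$
\end{corollary}

\begin{proof}
By passing to central summands, we may assume that $\M$ has a faithful normal tracial state. Dixmier's theorem says that $T(a)$ is a norm limit of averages of unitary conjugates of $a$, and countably many unitaries suffice for each $a$. Adjoining such unitaries repeatedly, we obtain a countably generated $*$-algebra which contains $h$ and $k$, and in which every element can be averaged in this way. Its weak closure has separable predual, and its center-valued trace is the restriction of $T$. So we may assume that $\M$ has separable predual.

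Now $\M$ is a direct integral of finite factors $\M_t$, and $h_t$ and $k_t$ have the same distribution for almost all $t$. In a matrix fiber they are unitarily equivalent, and in a $\II$ fiber Theorem \ref{T:normal}(1) applies. The requirements on the norm and rank of $k_t-u_th_tu_t^*$ are Borel conditions on $(t,u_t)$, so the unitaries $u_t$ can be chosen measurably.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:groups}]
The implication (1) $\to$ (2) is Theorem \ref{T:main}(1), with $X$ a point.

For (1) $\to$ (3), take a free ergodic measure-preserving action of $G\times\mathbb Z$ on a standard probability space. By the theorems of Ornstein--Weiss and Dye (see \cite{CFW}), its orbit relation is isomorphic to tail equivalence on $\{0,1\}^{\mathbb N}$. Each transformation in the full group of this relation agrees, off a set of small measure, with one which permutes the words formed by the first $n$ coordinates, for all large $n$. We thus obtain a regular representation $\rho$ of $G$ in $\RR$ for which (3) holds. Embed $\RR$ in $\M$. Then $\pi\approx\rho$ by (2), so (3) holds for $\pi$.

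For the converses, let $\Gamma=G*G*\mathbb F_2$ and $\M=L(\Gamma)$. Let $\pi$ and $\rho$ be the regular representations coming from the two copies of $G$. If (2) holds, the conjugating unitaries are almost invariant unit vectors for the representation $\xi\mapsto\rho(g)\xi\pi(g)^*$ on $\ell^2(\Gamma)$. This representation permutes the basis freely, so it is a multiple of the left regular representation, and $G$ is amenable.

If (3) holds, let $\{e_{ij}\}$ be matrix units for the copy of $M_n(\C)$, and put
$$\zeta=\sum_{i,j}e_{ij}\otimes e_{ji}\in\ell^2(\Gamma)\otimes\ell^2(\Gamma).$$
Let $\M$ act on the left of the first factor and on the right of the second. Then $v_s\zeta=\zeta v_s$, and $\|a\zeta\|=\|\zeta a\|=\|a\|_2$ for $a\in\M$. So $\zeta$ is a unit vector, and $\|\pi(s)\zeta\pi(s)^*-\zeta\|\le4\sqrt\e$ for $s\in S$, by \eqref{E:two}. Again $G$ permutes the basis freely, so it is amenable.
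\end{proof}

\section{Diagonalization}\label{S:diag}

Theorem \ref{T:normal}(2) is the case $d=2$ of

\begin{theorem}\label{T:berg}
Let $x_1,\dots,x_d\in\M$ be commuting self-adjoint operators, and let $\e>0$. There are commuting self-adjoint $y_1,\dots,y_d\in\M$ with finite spectra such that every $x_i-y_i$ is $\e$-small.
\end{theorem}

By Corollary \ref{T:tuples}, it is enough to treat one tuple with the given distribution. We will use a random diagonal matrix. The plan is to show that, modulo small rank, a commuting tuple of $N\times N$ matrices depends on a number of parameters which is bounded independently of $N$. Nearly all of its eigenvalues can then be moved freely.

Until the proof of Theorem \ref{T:berg} we work with matrices, and ``$\rank$'' and ``$\dim$'' have their ordinary meanings. Let $\p_n$ be the space of complex polynomials in $t_1,\dots,t_d$ of degree at most $n$. The first lemma is a simple case of the construction of quantum codes in \cite{KLV}.

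\begin{lemma}\label{T:scalar}
Given $m$ self-adjoint matrices and a subspace $R\subseteq\C^N$, there is a subspace $P\subseteq R$ with $\dim P\ge\lfloor2^{-m}\dim R\rfloor$ on which each of them compresses to a scalar.
\end{lemma}

\begin{proof}
By induction we may take $m=1$. Let the compression to $R$ have eigenvalues $\lambda_1\le\dots\le\lambda_r$, with median $\lambda$, and orthonormal eigenvectors $\xi_j$. For each $j\le r/2$, the span of $\xi_j$ and $\xi_{r+1-j}$ contains a unit vector at which the quadratic form equals $\lambda$. Let $P$ be the span of these vectors.
\end{proof}

\begin{lemma}\label{T:hilbert}
Let $I$ be an ideal of $\C[t_1,\dots,t_d]$, and put $H(n)=\dim\p_n/(I\cap\p_n)$. For $n\ge1$,
$$H(2n)\le2^dH(n),\qquad H(n+1)-H(n)\le\frac dnH(n).$$
\end{lemma}

\begin{proof}
Fix a monomial order which refines degree, and call a monomial standard if it is not the leading monomial of an element of $I$. Then $H(n)$ counts the standard monomials of degree at most $n$, and divisors of standard monomials are standard. Halving all exponents and rounding down is at most $2^d$-to-one, which gives the first inequality. A monomial of degree $n+1$ has $n+1$ proper divisors obtained by lowering a single exponent. A given monomial arises in this way from at most $d$ monomials of degree $n+1$. This gives the second.
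\end{proof}

We now tile at several scales, as in \cite{OW}. The combination of this technique with bounds on Hilbert functions is due to Elek and Grabowski \cite{EG}. For our purpose the tiles must be orthogonal, and of boundedly many unitary types.

\begin{proposition}\label{T:blocks}
For each $d$ and $\e>0$ there is a constant $C$ such that the following holds for all large $N$. For any commuting self-adjoint $x_1,\dots,x_d\in M_N(\C)$, there is a self-adjoint tuple $x'$ with $\rank(x_i-x_i')\le\e N$ which is unitarily equivalent to
\begin{equation}\label{E:shape}
\bigoplus_{j=1}^JX^{(j)}\otimes1_{m_j},
\end{equation}
where $J\le C$, and each $X^{(j)}$ is a $d$-tuple of self-adjoint matrices of size at most $C$.
\end{proposition}

\noindent The entries of $x'$ are not required to commute.

\begin{proof}
For a subspace $E$, write $\partial E=\dim(E+\sum x_iE)-\dim E$. This is subadditive on orthogonal sums. If $B$ is a complement to $E$ in $E+\sum x_iE$, induction shows that $\p_n(x)E\subseteq E+\p_{n-1}(x)B$. Hence
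\begin{equation}\label{E:grow}
\dim\p_n(x)E\le\dim E+(\dim\p_n)\,\partial E.
\end{equation}

By an \textit{$n$-block} with base $P\neq0$ we mean a subspace $E=\p_n(x)P$ such that $f(x)$ compresses to a scalar $\nu(f)$ on $P$ for every $f\in\p_{2n+1}$. Let $I=\{f\mid f(x)P=0\}$. For $\xi,\xi'\in P$, $f\in\p_{n+1}$ and $g\in\p_n$ we have
$$\langle f(x)\xi,g(x)\xi'\rangle=\nu(\bar gf)\langle\xi,\xi'\rangle.$$
So $E$ is unitarily identified with $\big(\p_n/(I\cap\p_n)\big)\otimes P$, and the compression of $x$ to $E$ has the form $X\otimes1$. In particular $\dim E=H(n)\dim P$, and Lemma \ref{T:hilbert} gives
\begin{equation}\label{E:block}
\dim\p_{2n}(x)P\le2^d\dim E,\qquad\partial E\le\frac dn\dim E.
\end{equation}

Put $\gamma=\e/4$, and choose $L$ with $(1-2^{-d})^L\le\gamma$. Working backward, choose integers $n_1\ge\dots\ge n_L\ge d/\gamma$ with
$$d\dim\p_{n_l}\le\gamma\,n_{l-1},\qquad2\le l\le L.$$
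We construct mutually orthogonal blocks in $L$ stages. At stage $l$, write $n=n_l$ and $m=\dim\p_{2n+1}$, and let $E_0$ be the sum of the blocks from the earlier stages. By \eqref{E:grow} and \eqref{E:block},
$$\dim\p_n(x)E_0\le\dim E_0+\gamma N.$$
Suppose that $n$-blocks $E_1,\dots,E_j$, with bases $P_1,\dots,P_j$, have been chosen at this stage, and put
$$R=\Big(\p_n(x)E_0+\sum_{i=1}^j\p_{2n}(x)P_i\Big)^\perp.$$
If $\dim R\ge\gamma N$, apply Lemma \ref{T:scalar} to the monomials in $\p_{2n+1}$. For large $N$ this gives the base $P_{j+1}\subseteq R$ of a new $n$-block, with $\dim P_{j+1}\ge2^{-m-1}\gamma N$. The new block is orthogonal to $E_0,E_1,\dots,E_j$. So after at most $2^{m+1}/\gamma$ steps we have $\dim R<\gamma N$, and the stage ends. At that point, by \eqref{E:block},
$$2^d\sum_{i\ge1}\dim E_i\ge N-\dim E_0-2\gamma N.$$

Let $r_lN$ be the codimension of the sum of all blocks after stage $l$. The last inequality says that
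$$r_l-2\gamma\le(1-2^{-d})(r_{l-1}-2\gamma),$$
so $r_L\le3\gamma$. Let $\{e_j\}$ be the projections onto all the blocks, and set $x_i'=\sum_je_jx_ie_j$. Then
$$x_i-x_i'=x_i\Big(1-\sum_je_j\Big)+\sum_j(1-e_j)x_ie_j$$
has rank at most $3\gamma N+(d/n_L)N\le\e N$. The tuple $x'$ has the form \eqref{E:shape}, with one summand for each block and one zero summand. The number of summands and the sizes of the $X^{(j)}$ are bounded in terms of $d$ and $\e$.
\end{proof}

We recall some standard facts from semialgebraic geometry \cite{vdD}. A semialgebraic set of dimension $\ell$ is a finite union of \textit{cells}, each semialgebraically homeomorphic to $(0,1)^j$ for some $j\le\ell$. Semialgebraic bijections preserve dimension. Projections of semialgebraic sets are semialgebraic, and they admit semialgebraic sections. A semialgebraic map on an open set is $C^1$, with derivative of locally constant rank, off a relatively closed semialgebraic set with empty interior. Finally, a semialgebraic set with empty interior lies in the zero set of a nonzero polynomial.

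\begin{proof}[Proof of Theorem \ref{T:berg}]
We first obtain the rank estimate alone. Let $\mu$ be the joint distribution of $x$. All cells below are taken inside a bounded cube which carries $\mu$.

\textit{Reduction to one cell.} For $\ell=0,1,\dots,d$ in turn, remove a countable union of $\ell$-dimensional cells which carries as much of the remaining measure as possible. What is left after step $\ell$ gives no mass to semialgebraic sets of dimension at most $\ell$. In this way $\mu$ is carried by countably many disjoint Borel sets $B$, each contained in a cell, such that $\mu|_B$ vanishes on semialgebraic sets of smaller dimension than that cell. Finitely many of the $B$ carry nearly all the mass, and on the others we may replace $x$ by $0$. So it suffices to work in each factor $\chi_B(x)\M\chi_B(x)$. The case $\ell=0$ is trivial.

We may therefore assume that $\mu=\phi_*\nu$, where $\phi$ is a bounded semialgebraic map on $Q=(0,1)^\ell$, $\ell\ge1$, and $\nu$ is a probability measure which vanishes on the zero set of every nonzero polynomial. By Fubini's theorem the product measure $\nu^N$ on $Q^N$ has the same property. Hence it vanishes on semialgebraic sets with empty interior.

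\textit{Counting parameters.} For tuples of $N\times N$ matrices, put
$$\Delta(y,y')=\min_{u\text{ unitary}}\ \max_i\ \rank(y_i-uy_i'u^*).$$
This satisfies the triangle inequality. For $z=(z_1,\dots,z_N)\in Q^N$, let $x(z)$ be the diagonal tuple with joint eigenvalues $\phi(z_1),\dots,\phi(z_N)$. Take $C$ from Proposition \ref{T:blocks}, and fix $N$ large enough for that proposition and for $dC^3\le\e N$.

The tuples \eqref{E:shape} make up finitely many real vector spaces, one for each choice of sizes and multiplicities. Each has dimension at most $dC^3$. By Proposition \ref{T:blocks} and the existence of sections, there is a semialgebraic map $\theta$ from $Q^N$ to their union with
$$\Delta(x(z),\theta(z))\le\e N.$$
Near $\nu^N$-almost every point $z$, the map $\theta$ takes values in just one of these spaces and is $C^1$ of constant rank $r\le dC^3$. Choose $r$ of the $\ell N$ real coordinates for which the partial derivatives of $\theta$ at $z$ are linearly independent. By the constant rank theorem, the level set of $\theta$ through $z$ is locally a graph over the other $\ell N-r$ coordinates. So it contains a point $z'$ all but $r$ of whose coordinates are rational. Changing those $r$ coordinates gives a rational point $w\in Q^N$, and
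\begin{align*}
\Delta(x(z),x(w))&\le\Delta(x(z),\theta(z))+\Delta(\theta(z'),x(z'))+\Delta(x(z'),x(w))\\
&\le2\e N+r\le3\e N.
\end{align*}

There are only countably many rational points, and for each of them the relation between $z$ and the conjugating unitary is semialgebraic. So we can choose a rational point $w(z)$ and a unitary $u(z)$, measurably in $z$, such that $y(z)=u(z)x(w(z))u(z)^*$ satisfies $\rank(x_i(z)-y_i(z))\le3\e N$ almost everywhere.

Embed $L^\infty(Q^N,\nu^N)\otimes M_N(\C)$ in $\M$, preserving the trace. The tuple $z\mapsto x(z)$ has distribution $\mu$. The tuple $z\mapsto y(z)$ is bounded, commuting and self-adjoint, and its distribution is carried by the countable set $\phi(Q\cap\mathbb Q^\ell)$. Replacing it by $0$ on all but finitely many joint eigenprojections makes its spectrum finite, at a cost of less than $\e$ in rank. By Corollary \ref{T:tuples}, a unitary conjugate of the resulting tuple is within $5\e$ of $x$ in rank. As $\e$ was arbitrary, the rank estimate is proved.

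\textit{The norm estimate.} Partition the joint spectrum of $x$ by finitely many boxes with sides shorter than $\e$, and work separately under each spectral projection. So assume that $a_i\le x_i\le b_i$, with $b_i-a_i<\e$. Take a commuting self-adjoint tuple $y$ with finite spectrum and $\rk(x_i-y_i)<\e/3$. Each of $\chi_{(b_i,\infty)}(y_i)$ and $\chi_{(-\infty,a_i)}(y_i)$ has zero meet with the kernel projection of $x_i-y_i$, so each has trace less than $\e/3$. Truncating $y_i$ to the interval $[a_i,b_i]$ therefore changes it by less than $2\e/3$ in rank. The truncated tuple has all the required properties.
\end{proof}

\section{Distance between unitary orbits, and two problems}\label{S:dist}

By Theorem \ref{T:normal}(1), the rank distance between the unitary orbits of two normal operators depends only on their distributions and on $\M$. For self-adjoint operators we can compute it. The result is a rank analogue of Weyl's formula for the norm distance (see \cite{HN}); the corresponding question for matrices is studied in \cite{GR}. Write $F_h(t)=\tau(\chi_{(-\infty,t]}(h))$.

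\begin{theorem}\label{T:dist}
For self-adjoint $h,k$ in a $\II$ factor,
$$\inf_{u\text{ \textup{unitary}}}\rk(k-uhu^*)=\sup_t\big(F_h(t)-F_k(t)\big)+\sup_t\big(F_k(t)-F_h(t)\big).$$
\end{theorem}

\begin{proof}
Call the two suprema $\alpha$ and $\beta$, and let $c=k-uhu^*$. The projections $\chi_{(-\infty,t]}(uhu^*)$, $\chi_{(t,\infty)}(k)$ and $\chi_{(-\infty,0]}(c)$ have zero meet, so their traces sum to at most $2$. This gives $\alpha\le\rk(c_+)$. Similarly $\beta\le\rk(c_-)$, so $\alpha+\beta\le\rk(c)$.

For the reverse inequality, fix $N$. For $\omega\in(0,1)$ consider the functions
$$t\mapsto\lfloor NF_h(t)+\omega\rfloor,\qquad t\mapsto\lfloor NF_k(t)+\omega\rfloor.$$
Each is the counting function of a list of $N$ real eigenvalues, and their averages over $\omega$ are $NF_h$ and $NF_k$. We can pass from the first down to their minimum, and then up to the second, in at most $N(\alpha+\beta)+2$ steps. Each step changes the counting function in one direction and by at most $1$. Consecutive lists then interlace, so by the converse to Weyl's interlacing theorem each step is effected by a self-adjoint perturbation of rank at most one. These perturbations can be chosen measurably in $\omega$. We obtain two self-adjoint elements of $L^\infty(0,1)\otimes M_N(\C)$, distributed like $h$ and $k$, whose difference has rank at most $\alpha+\beta+2/N$. Embed this algebra in $\M$, and apply Theorem \ref{T:normal}(1) to each of the two elements.
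\end{proof}

Theorem \ref{T:groups} shows that some form of amenability is needed if the \textit{trace} is to be a complete invariant. It does not show that (F) is needed in Theorem \ref{T:engine}, where strong approximate equivalence is already assumed. We expect that some hypothesis is necessary, but we have no example.

\begin{problem}
Is there an operator in a $\II$ factor whose unitary orbit has a strictly smaller closure in the rank metric than in the strong topology?
\end{problem}

For a general amenable group we have treated the regular character. We can treat all characters only with the help of the noetherian property.

\begin{problem}
Does Theorem \ref{T:main}(3) hold for every countable amenable group?
\end{problem}

\begin{thebibliography}{CGNN}

\bibitem[A]{A} W. Arveson, \textit{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem[Ba]{Ba} L. Bartholdi, \textit{On amenability of group algebras, I}, Israel J. Math. \textbf{168} (2008), 153--165.

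\bibitem[BSZZ]{BSZZ} A. Ber, F. Sukochev, D. Zanin and H. Zhao, \textit{Diagonality modulo symmetric spaces in semifinite von Neumann algebras}, arXiv:2404.00259.

\bibitem[Be]{Be} I. D. Berg, \textit{An extension of the Weyl--von Neumann theorem to normal operators}, Trans. Amer. Math. Soc. \textbf{160} (1971), 365--371.

\bibitem[CGNN]{CGNN} A. Ciuperca, T. Giordano, P. W. Ng and Z. Niu, \textit{Amenability and uniqueness}, Adv. Math. \textbf{240} (2013), 325--345.

\bibitem[C]{C} A. Connes, \textit{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem[CFW]{CFW} A. Connes, J. Feldman and B. Weiss, \textit{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem[DH]{DH} H. Ding and D. Hadwin, \textit{Approximate equivalence in von Neumann algebras}, Sci. China Ser. A \textbf{48} (2005), 239--247.

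\bibitem[vdD]{vdD} L. van den Dries, \textit{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[E]{E} G. Elek, \textit{Connes embeddings and von Neumann regular closures of amenable group algebras}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3019--3039.

\bibitem[EG]{EG} G. Elek and \L. Grabowski, \textit{Almost commuting matrices with respect to the rank metric}, Groups Geom. Dyn. \textbf{15} (2021), 1059--1083.

\bibitem[GR]{GR} L. Glebsky and L. M. Rivera, \textit{On low rank perturbation of matrices}, arXiv:0802.3874.

\bibitem[Ha]{Ha} P. Hall, \textit{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[HN]{HN} F. Hiai and Y. Nakamura, \textit{Distance between unitary orbits in von Neumann algebras}, Pacific J. Math. \textbf{138} (1989), 259--294.

\bibitem[HW]{HW} S. Hua and S. White, \textit{Uniqueness for embeddings of nuclear $C^*$-algebras into type $\II$ factors}, preprint, 2026.

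\bibitem[Ka]{Ka} V. Kaftal, \textit{On the theory of compact operators in von Neumann algebras, II}, Pacific J. Math. \textbf{79} (1978), 129--137.

\bibitem[KR]{KR} E. Kirchberg and M. R\o rdam, \textit{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem[KV]{KV} E. Kirchberg and G. Vaillant, \textit{On $C^*$-algebras having subexponential, polynomial and linear growth}, Invent. Math. \textbf{108} (1992), 635--652.

\bibitem[KLV]{KLV} E. Knill, R. Laflamme and L. Viola, \textit{Theory of quantum error correction for general noise}, Phys. Rev. Lett. \textbf{84} (2000), 2525--2528.

\bibitem[LSS]{LSS} Q. Li, J. Shen and R. Shi, \textit{A generalization of Voiculescu's theorem for normal operators to semifinite von Neumann algebras}, Adv. Math. \textbf{375} (2020), 107347.

\bibitem[OW]{OW} D. Ornstein and B. Weiss, \textit{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

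\bibitem[P1]{P86} S. Popa, \textit{A short proof of ``injectivity implies hyperfiniteness'' for finite von Neumann algebras}, J. Operator Theory \textbf{16} (1986), 261--272.

\bibitem[P2]{P94} S. Popa, \textit{Classification of amenable subfactors of type II}, Acta Math. \textbf{172} (1994), 163--255.

\bibitem[S]{S} D. Sherman, \textit{Unitary orbits of normal operators in von Neumann algebras}, J. Reine Angew. Math. \textbf{605} (2007), 95--132; arXiv:math/0509691.

\bibitem[V]{V} D. Voiculescu, \textit{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem[Z]{Z} L. Zsid\'o, \textit{The Weyl--von Neumann theorem in semifinite factors}, J. Funct. Anal. \textbf{18} (1975), 60--72.

\end{thebibliography}

\end{document}
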